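\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pmu}{\partial_\mu}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The heat coefficient $a_1$ of Laplace type operators\\ with non-scalar symbols: a short proof in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

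\begin{abstract}
Let $P=-(u\,g^{\mu\nu}\pmu\pnu+v^\mu\pmu+w)$ be a selfadjoint operator on a vector bundle over a compact Riemannian manifold, with $u$ a positive invertible matrix. Iochum and Masson computed its local heat coefficient $a_1$ in dimension 4, both in coordinates and in covariant form. We give a short proof of the two formulae. The coefficient of $t^{-1}$ in the heat kernel of $P$ is that of the minimal operator $u^{-1}P$ multiplied by $u^{-1}$, and the latter is the average of nine terms over a sphere. The same factorization shows why $a_r$ is explicit whenever the dimension $d$ is even and $r<d/2$.
\end{abstract}

\noindent{\it Keywords}: Heat kernel; nonminimal operator; heat coefficient; noncommutative residue

\section{Introduction}

Let $(M,g)$ be a compact boundaryless Riemannian manifold of dimension $d$, and let $V$ be a hermitean vector bundle over $M$ with fiber $\mathbb{C}^N$. We study a selfadjoint operator on $L^2(M,V)$ which, in a chart and a local frame, reads
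\begin{equation}
\label{eq-P}
P=-(u\,g^{\mu\nu}\pmu\pnu+v^\mu\pmu+w).
\end{equation}
Here $u,v^\mu,w$ are smooth $N\times N$ matrix functions, and $u$ represents a positive invertible section of $\End(V)$. The frame need not be orthonormal. The operator is called \emph{minimal} when $u=1$. The kernel $\cK(t,x,x')$ of $e^{-tP}$, taken with respect to the Lebesgue measure of the chart, has an expansion
\begin{equation}
\label{eq-asympt}
\cK(t,x,x)\underset{t\downarrow0}{\sim}\ \sum_{r\geq0}\cR_r(P)(x)\,t^{r-d/2}.
\end{equation}
The local heat coefficients are $a_r(x):=\tr\cR_r(P)(x)$. Their integrals over $M$ are the coefficients of $\Tr e^{-tP}$.

The main result of Iochum and Masson in \cite[Theorems 4.1 and 4.3]{IM1} is the value of $a_1(x)$ for $d=4$. Their proof starts from the Volterra series, like the earlier work \cite{AB}. Since $e^{-tu}$ does not commute with $v^\mu$, $w$ or $\pmu u$, they develop a functional calculus on tensor powers of the matrix algebra, evaluate a family of integrals over simplices, and apply the resulting operators to 38 tensor products. In \cite{IM2,IM3} they obtain the matrix $\cR_1$ in every dimension, again with these integrals.

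A second line of work uses the Wodzicki residue \cite{Wod}, which is known to encode heat coefficients \cite{Ack,BM}. Kastler \cite{Kas} and Kalau and Walze \cite{KW} computed it from the symbol of a parametrix when the principal symbol is scalar. Sitarz \cite{Sit} and Fathizadeh \cite{Fat} did so on the noncommutative four torus, for a flat metric rescaled by a noncommutative factor. The paper \cite{Fat} is the closest to ours: it uses the residue precisely to avoid the rearrangement lemma, which is the analogue there of the simplex integrals. In \cite{Sit,Fat} the noncommutative factor is carried through the whole symbol computation.

Our strategy is to remove $u$ before computing anything. We show that for $d=4$
\begin{equation}
\label{eq-key}
\cR_1(P)=\cR_1(u^{-1}P)\,u^{-1}.
\end{equation}
The reason is that the coefficient of $t^{-1}$ depends only on a parametrix of $P$, and a parametrix factorizes when $P$ does. For scalar $u$, this is the idea behind the conformal invariant of Parker and Rosenberg \cite{PR}, see also \cite{Pon2}. Liu \cite{Liu} found that the modular curvature functions of a rescaled Laplacian $k\Delta$ vanish in dimension 4, as \eqref{eq-key} would suggest. We have not found \eqref{eq-key} stated for a matrix $u$.

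The only result on heat kernels that we use is the classical existence theorem for \eqref{eq-asympt}, which is also the starting point of \cite{IM1}. To state it, put $h:=g^{\mu\nu}\xi_\mu\xi_\nu$ and sort the conjugated operator by its degree in $\xi$:
\begin{equation}
\label{eq-HK}
e^{-ix\cdot\xi}\,P\,e^{ix\cdot\xi}=H+K+P,\qquad H:=h\,u,\qquad K:=-i\xi_\mu(v^\mu+2g^{\mu\nu}u\,\pnu).
\end{equation}
Derivatives $\pmu$ are always taken in $x$, at fixed $\xi$.

\begin{theorem}[{\cite[Theorem 1.6.1]{Gre}; see also \cite[Section 1]{Pon1} and \cite{Gil}}]
\label{thm-exist}
Let the matrices $e_j(t,x,\xi)$, $j\geq0$, solve the linear differential equations
\begin{equation}
\label{eq-e}
\partial_te_j+He_j+Ke_{j-1}+Pe_{j-2}=0,\qquad e_j|_{t=0}=\delta_{j0},
\end{equation}
with $e_{-1}=e_{-2}=0$. Then \eqref{eq-asympt} holds with
\begin{equation}
\label{eq-Rr}
\cR_r(P)(x)=\tfrac{1}{(2\pi)^d}\int_{\mathbb{R}^d}d\xi\;e_{2r}(1,x,\xi).
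\end{equation}
\end{theorem}

The theorem is usually written with the Fourier transforms in $t$ of the $e_j$ (extended by zero to $t<0$), which are the homogeneous terms of the symbol of a parametrix of $\partial_t+P$. Solving \eqref{eq-e} by Duhamel's formula gives the Volterra series, so the trace of \eqref{eq-Rr} for $r=1$ is \cite[(1.11)]{IM1}.

In Section~\ref{sec-reduction} we prove \eqref{eq-key}. In Section~\ref{sec-d4} we compute the minimal coefficient in arbitrary coordinates and deduce the two formulae of \cite{IM1}, which are Theorems~\ref{thm-uvw} and~\ref{thm-upq} below. Section~\ref{sec-method} discusses the range of the argument.

\section{Reduction to a minimal operator}
\label{sec-reduction}

In this section $d=2m+2$ is even, so that $\cR_m$ is the coefficient of $t^{-1}$. The main results need only $m=1$. Let $|g|:=\det(g_{\mu\nu})$ and $g_d:=|g|^{1/2}(4\pi)^{-d/2}$. At a fixed point $x$, let $\av{\cdot}$ denote the mean value over the unit sphere $\{\xi \mid h=1\}$. For $\xi\neq0$, define matrices $b_j=b_j(P)(x,\xi)$ recursively by
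\begin{equation}
\label{eq-b}
Hb_j+Kb_{j-1}+Pb_{j-2}=\delta_{j0},\qquad b_{-1}=b_{-2}=0.
\end{equation}
The following lemma is a pointwise form of the relation between heat coefficients and the Wodzicki residue. We prove it directly.

\begin{lemma}
\label{lem-sphere}
One has $\cR_m(P)=\tfrac{1}{m!}\,g_d\,\av{b_{2m}(P)}$.
\end{lemma}

\begin{proof}
For $\xi\neq0$ the eigenvalues of $H$ are positive. Cauchy's formula on a contour in the right half-plane then shows that $e_0=e^{-tH}$ and its $x$-derivatives decay exponentially as $t\to\infty$, locally uniformly in $(x,\xi)$. By induction the same holds for
\[
e_j(t)=-\int_0^tds\;e^{-(t-s)H}(Ke_{j-1}+Pe_{j-2})(s),\qquad j\geq1.
\]
We may therefore integrate \eqref{eq-e} over $t>0$. This gives \eqref{eq-b}, so $b_j=\int_0^\infty dt\,e_j$.

For $\rho>0$, the functions $\rho^{-j}e_j(\rho^2t,x,\xi)$ solve \eqref{eq-e} with $\rho\xi$ in place of $\xi$. Hence $e_j(1,x,\rho\xi)=\rho^{-j}e_j(\rho^2,x,\xi)$. Since $d-1-2m=1$, we get
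\[
\int_0^\infty d\rho\;\rho^{d-1}e_{2m}(1,x,\rho\xi)=\int_0^\infty d\rho\;\rho\,e_{2m}(\rho^2,x,\xi)=\tfrac12\,b_{2m}(x,\xi).
\]
Now write \eqref{eq-Rr} in polar coordinates for the metric $g$. The Jacobian is $|g|^{1/2}\rho^{d-1}$ and the unit sphere has area $2\pi^{d/2}/m!$, which gives the result.
\end{proof}

Consider the minimal operator $L:=u^{-1}P$ and the composition $Lu=u^{-1}Pu$. Both have the form \eqref{eq-P}. If $(\cdot,\cdot)$ is the hermitean metric of $V$, they are selfadjoint for the metrics $(u\,\cdot,\cdot)$ and $(u\,\cdot,u\,\cdot)$ respectively. Thus Lemma~\ref{lem-sphere} applies to them.

\begin{proposition}
\label{prop-factor}
One has $\cR_m(P)=\cR_m(L)\,u^{-1}$.
\end{proposition}

\begin{proof}
Multiplication by $u$ commutes with $e^{ix\cdot\xi}$. So the three operators that \eqref{eq-HK} attaches to $Lu$ are those of $L$, composed on the right with $u$. Thus the matrices $u\,b_j(Lu)$ solve the recursion \eqref{eq-b} of $L$, that is, $b_j(Lu)=u^{-1}b_j(L)$. As $u$ does not depend on $\xi$, Lemma~\ref{lem-sphere} gives $\cR_m(Lu)=u^{-1}\cR_m(L)$. Finally $e^{-tP}=u\,e^{-tLu}\,u^{-1}$, so $\cR_m(P)=u\,\cR_m(Lu)\,u^{-1}=\cR_m(L)\,u^{-1}$.
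\end{proof}

\section{\texorpdfstring{The coefficient $a_1$ for $d=4$}{The coefficient a1 for d=4}}
\label{sec-d4}

Now $d=4$, $m=1$ and $g_4=\tfrac{|g|^{1/2}}{16\pi^2}$. It remains to compute $\cR_1(L)=g_4\av{b_2(L)}$ for
\[
L=-(g^{\mu\nu}\pmu\pnu+y^\mu\pmu+z),\qquad y^\mu:=u^{-1}v^\mu,\quad z:=u^{-1}w.
\]
This is the kind of computation made in \cite{Kas,KW}. We do it in arbitrary coordinates.

\subsection{\texorpdfstring{The terms of $b_2$}{The terms of b2}}

Put $\bar y:=\xi_\mu y^\mu$ and $D:=g^{\mu\nu}\xi_\mu\pnu$. For $L$, we have $H=h$, which is a scalar, and $K=-i(\bar y+2D)$. Since $2h^{-1}Dh^{-1}=Dh^{-2}$, the recursion \eqref{eq-b} gives
\[
b_0=h^{-1},\qquad b_1=i(\bar y+D)h^{-2},\qquad h\,b_2=-Lh^{-1}-(\bar y+2D)(\bar y+D)h^{-2}.
\]
We carry out the derivatives and then set $h=1$, which turns $Dh^{-2}$ into $-2Dh$ and $D^2h^{-2}$ into $6(Dh)^2-2D^2h$. On the unit sphere we obtain
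\begin{equation}
\label{eq-b2}
\begin{aligned}
b_2={}&\big[z-\bar y^2-2D\bar y\big]+\big[6\bar y\,Dh-y^\mu\pmu h\big]\\
&+\big[4D^2h-g^{\mu\nu}\pmu\pnu h+2g^{\mu\nu}(\pmu h)(\pnu h)-12(Dh)^2\big].
\end{aligned}
\end{equation}

\subsection{Averages over the sphere}

Indices are raised and lowered with $g$, and a dot denotes contraction. We use the shortcuts
\begin{align*}
\tau_\mu&:=g_{\rho\sigma}\,\pmu g^{\rho\sigma},& T&:=g^{\mu\nu}g_{\rho\sigma}\,\pmu\pnu g^{\rho\sigma},& X&:=g^{\mu\nu}g_{\rho\sigma}g_{\alpha\beta}(\pmu g^{\rho\alpha})(\pnu g^{\sigma\beta}),\\
\theta^\mu&:=\pnu g^{\mu\nu},& S&:=\pmu\pnu g^{\mu\nu},& Y&:=g_{\rho\sigma}(\pmu g^{\nu\rho})(\pnu g^{\mu\sigma}).
\end{align*}
By Wick's formula, $\av{\xi_{\mu_1}\cdots\xi_{\mu_{2p}}}$ is the sum, over all pairings of the indices, of the products of the corresponding $g_{\mu_i\mu_j}$, divided by $4\cdot6\cdots(2p+2)$. For $p=1,2,3$ this denominator is $4$, $24$, $192$. Therefore
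\begin{align*}
\av{\bar y^2}&=\tfrac14\,y\cdot y,&\av{g^{\mu\nu}\pmu\pnu h}&=\tfrac14\,T,\\
\av{D\bar y}&=\tfrac14\,\pmu y^\mu,&\av{g^{\mu\nu}(\pmu h)(\pnu h)}&=\tfrac1{24}(\tau\cdot\tau+2X),\\
\av{y^\mu\pmu h}&=\tfrac14\,\tau\cdot y,&\av{D^2h}&=\tfrac1{24}(T+2S+\theta\cdot\tau+2Y),\\
\av{\bar y\,Dh}&=\tfrac1{24}(\tau+2\theta)\cdot y,&\av{(Dh)^2}&=\tfrac1{192}\big[(\tau+2\theta)\cdot(\tau+2\theta)+2X+4Y\big].
\end{align*}
In $D^2h$, the terms $\theta\cdot\tau+2Y$ arise when the outer $D$ acts on the coefficient of the inner one. In $(Dh)^2$, nine pairings join the two cubic factors by one link and give the square of $\tau+2\theta$. The other six join them by three links and give $2X+4Y$.

The three brackets of \eqref{eq-b2} thus have averages $z-\tfrac14y\cdot y-\tfrac12\pmu y^\mu$, then $\tfrac12\,\theta\cdot y$, and finally
\begin{equation}
\label{eq-alpha}
\alpha:=\tfrac13S-\tfrac1{12}T+\tfrac1{48}\,\tau\cdot\tau+\tfrac1{24}X-\tfrac1{12}\,\theta\cdot\tau+\tfrac1{12}Y-\tfrac14\,\theta\cdot\theta .
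\end{equation}
Hence
\begin{equation}
\label{eq-R1L}
\cR_1(L)=g_4\big(\alpha+z+\tfrac12\,\theta\cdot y-\tfrac12\,\pmu y^\mu-\tfrac14\,y\cdot y\big).
\end{equation}

\subsection{Main results}

\begin{theorem}[{\cite[Theorem 4.1]{IM1}}]
\label{thm-uvw}
Let $d=4$ and let $P$ be as in \eqref{eq-P}. In any chart and any local frame, $\cR_1(P)=g_4\,(\alpha\,u^{-1}+u^{-1}\ell\,u^{-1})$, and so
\[
a_1=g_4\big(\alpha\tr[u^{-1}]+\tr[u^{-2}\ell]\big),
\]
where $\alpha$ is given by \eqref{eq-alpha} and
\[
\ell:=w+\tfrac12g_{\mu\nu}(\partial_\rho g^{\rho\nu})\,v^\mu-\tfrac12\,\pmu v^\mu-\tfrac14g_{\mu\nu}\,v^\mu u^{-1}v^\nu+\tfrac12(\pmu u)\,u^{-1}v^\mu .
\]
\end{theorem}

\begin{proof}
Substitute $z=u^{-1}w$, $y^\mu=u^{-1}v^\mu$ and $\pmu y^\mu=u^{-1}[\pmu v^\mu-(\pmu u)u^{-1}v^\mu]$ in \eqref{eq-R1L}. This gives $\cR_1(L)=g_4(\alpha+u^{-1}\ell)$. Conclude by Proposition~\ref{prop-factor}.
\end{proof}

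\begin{remark}
The seven terms of \eqref{eq-alpha} are those of \cite[Theorem 4.1]{IM1}, in the same order, except that the July 2016 version prints $-\tfrac12$ for the coefficient of $T$. This is a misprint: the contributions listed in that paper add up to $-\tfrac14+\tfrac16=-\tfrac1{12}$, and $-\tfrac1{12}$ is the value given in \cite{IM2}.
\end{remark}

For the covariant form, let $\nabla_\mu=\pmu+A_\mu$ be a connection on $V$. Let $\hn$ combine it with the Levi-Civita connection on $\End(V)$-valued tensors, so that $\hn_\mu u=\pmu u+[A_\mu,u]$. Let $R$ be the scalar curvature of $g$.

\begin{theorem}[{\cite[Theorem 4.3]{IM1}}]
\label{thm-upq}
Let $d=4$ and let $P=-(|g|^{-1/2}\nabla_\mu|g|^{1/2}g^{\mu\nu}u\nabla_\nu+p^\mu\nabla_\mu+q)$ be selfadjoint, where $u,p^\mu,q$ take values in $\End(V)$ and $u$ is positive and invertible. Then $\cR_1(P)=g_4\,(\tfrac16R\,u^{-1}+u^{-1}\widehat\ell\,u^{-1})$, and so
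\[
a_1=g_4\big(\tfrac16R\tr[u^{-1}]+\tr[u^{-2}\widehat\ell\,]\big),
\]
where
\[
\widehat\ell:=q-\tfrac12g^{\mu\nu}\hn_\mu\hn_\nu u-\tfrac12\hn_\mu p^\mu+\tfrac14g^{\mu\nu}(\hn_\mu u-p_\mu)\,u^{-1}(\hn_\nu u+p_\nu).
\]
\end{theorem}

\begin{proof}
The Christoffel symbols satisfy $\Gamma^\rho_{\rho\nu}=\pnu\log|g|^{1/2}=-\tfrac12\tau_\nu$ and
\[
\Gamma^\mu:=g^{\rho\sigma}\Gamma^\mu_{\rho\sigma}=-|g|^{-1/2}\pnu(|g|^{1/2}g^{\mu\nu})=\tfrac12\tau^\mu-\theta^\mu .
\]
With $n^\mu:=\hn^\mu u+p^\mu$, we have $P=-(u\,g^{\mu\nu}\nabla_\mu\nabla_\nu+(n^\mu-\Gamma^\mu u)\nabla_\mu+q)$. This is \eqref{eq-P} with
\[
v^\mu=n^\mu-\Gamma^\mu u+2u\,g^{\mu\nu}A_\nu,\qquad w=q+(n^\mu-\Gamma^\mu u)A_\mu+u\,g^{\mu\nu}(\pmu A_\nu+A_\mu A_\nu).
\]
Both sides of the claimed formula for $\cR_1(P)$ are $\End(V)$-valued densities, so we may compare them at a given point in any chart and frame. Take normal coordinates centered at that point, and a frame which is parallel along the rays, so that $x^\mu A_\mu=0$. At the center, the quantities $\partial_\rho g^{\mu\nu}$, $A_\mu$ and $\pmu A_\nu+\pnu A_\mu$ vanish. Hence, at the center,
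\[
v^\mu=n^\mu,\qquad w=q,\qquad\pmu u=\hn_\mu u,\qquad\pmu v^\mu=\hn_\mu n^\mu-(\pmu\Gamma^\mu)\,u,
\]
and therefore
\[
\ell=q-\tfrac12\hn_\mu n^\mu+\tfrac14(2\hn_\mu u-n_\mu)\,u^{-1}n^\mu+\tfrac12(\pmu\Gamma^\mu)\,u=\widehat\ell+\tfrac12(\pmu\Gamma^\mu)\,u .
\]
At the same point, $\alpha=\tfrac13S-\tfrac1{12}T$ and $\pmu\Gamma^\mu=\tfrac12T-S$, while
\[
R=\pmu\Gamma^\mu-g^{\mu\nu}\pmu\Gamma^\rho_{\rho\nu}=T-S .
\]
Thus $\alpha+\tfrac12\pmu\Gamma^\mu=\tfrac16R$, and Theorem~\ref{thm-uvw} gives the result.
\end{proof}

\section{About the method}
\label{sec-method}

\subsection{Comparison with the minimal case}

Section~\ref{sec-d4} makes the proof independent of the known value of $a_1$ for minimal operators. If one quotes that value, Theorem~\ref{thm-upq} follows at once from Proposition~\ref{prop-factor}. Indeed, for $L=-(\hn^\mu\hn_\mu+B^\mu\hn_\mu+C)$, the classical formula \cite{Gil} reads
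\[
\cR_1(L)=g_4(\tfrac16R+E),\qquad E=C-\tfrac12\hn_\mu B^\mu-\tfrac14B_\mu B^\mu .
\]
With $B^\mu=u^{-1}n^\mu$ and $C=u^{-1}q$, one finds $E=u^{-1}\widehat\ell$.

\subsection{Explicit formulae in even dimension}

For even $d$ and $r<d/2$, it is shown in \cite{IM1} that $a_r$ can be written without the spectral decomposition of $u$. This also follows from the factorization.

\begin{proposition}
\label{prop-even}
For $d=2m+2$ and any $\lambda\in\mathbb{R}$,
\[
\sum_{r=0}^m\tfrac{\lambda^{m-r}}{(m-r)!}\,\cR_r(P)=\cR_m(L-\lambda u^{-1})\,u^{-1}.
\]
In particular, for $r<d/2$, the matrix $\cR_r(P)$ is a noncommutative polynomial in $u^{-1}$, $v^\mu$, $w$ and the derivatives of $u,v^\mu,w$, with scalar coefficients depending only on the metric.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-factor} to $P-\lambda$, whose heat kernel is $e^{\lambda t}\cK$. For a minimal operator, the recursion \eqref{eq-b} divides only by the scalar $h$. So by Lemma~\ref{lem-sphere}, $\cR_m(L-\lambda u^{-1})$ is a polynomial in $u^{-1}v^\mu$, $u^{-1}(w+\lambda)$ and their derivatives. It remains to identify the powers of $\lambda$.
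\end{proof}

\section{Conclusion}

In dimension 4, the coefficient $a_1$ multiplies $t^{-1}$, and at this order the matrix $u$ factors out of the heat kernel. The formulae of \cite{IM1} then reduce to the sphere average of \eqref{eq-b2}, and they are obtained before taking the trace. The argument reaches all $r<d/2$ in even dimension. It does not cover odd dimensions or $r\geq d/2$, for which we refer to the spectral functions of \cite{IM1,IM2,IM3}.

\begin{thebibliography}{99}

\bibitem{Ack} T. Ackermann, A note on the Wodzicki residue, J. Geom. Phys. 20 (1996), 404--406.

\bibitem{AB} I. G. Avramidi and T. Branson, Heat kernel asymptotics of operators with non-Laplace principal part, Rev. Math. Phys. 13 (2001), 847--890.

\bibitem{BM} C. B\"ar and S. Moroianu, Heat kernel asymptotics for roots of generalized Laplacians, Internat. J. Math. 14 (2003), 397--412.

\bibitem{Fat} F. Fathizadeh, On the scalar curvature for the noncommutative four torus, J. Math. Phys. 56 (2015), 062303; arXiv:1410.8705.

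\bibitem{Gil} P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd edition, CRC Press, 1995.

\bibitem{Gre} P. Greiner, An asymptotic expansion for the heat equation, Arch. Rational Mech. Anal. 41 (1971), 163--218.

\bibitem{IM1} B. Iochum and T. Masson, Heat trace for Laplace type operators with non-scalar symbols, arXiv:1607.06070. All references are to the version of July 2016.

\bibitem{IM2} B. Iochum and T. Masson, Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori, arXiv:1707.09657.

\bibitem{IM3} B. Iochum and T. Masson, Heat coefficient $a_4$ for nonminimal Laplace type operators, arXiv:1901.01391.

\bibitem{KW} W. Kalau and M. Walze, Gravity, non-commutative geometry and the Wodzicki residue, J. Geom. Phys. 16 (1995), 327--344.

\bibitem{Kas} D. Kastler, The Dirac operator and gravitation, Comm. Math. Phys. 166 (1995), 633--643.

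\bibitem{Liu} Y. Liu, Modular curvature for toric noncommutative manifolds, arXiv:1510.04668.

\bibitem{PR} T. Parker and S. Rosenberg, Invariants of conformal Laplacians, J. Differential Geom. 25 (1987), 199--222.

\bibitem{Pon1} R. Ponge, A new short proof of the local index formula and some of its applications, Comm. Math. Phys. 241 (2003), 215--234; arXiv:math/0211333.

\bibitem{Pon2} R. Ponge, Logarithmic singularities of Schwartz kernels and local invariants of conformal and CR structures, arXiv:0710.5783.

\bibitem{Sit} A. Sitarz, Wodzicki residue and minimal operators on a noncommutative 4-dimensional torus, arXiv:1306.3705.

\bibitem{Wod} M. Wodzicki, Noncommutative residue. I. Fundamentals, in \emph{$K$-theory, Arithmetic and Geometry}, Lecture Notes in Math. 1289, Springer, 1987, 320--399.

\end{thebibliography}

\end{document}
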